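\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hcentering,textwidth=138mm,top=25mm,bottom=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{priorresult}{Theorem}
\renewcommand{\thepriorresult}{\Alph{priorresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Nzero}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Almost just bases of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Erd\H{o}s asked whether, for each \(k\), some additive basis \(A\) of order
\(k\) satisfies \(\sum_{n\le x}r_{kA}(n)^2=O(x)\), where \(r_{kA}(n)\) is the
number of ways to write \(n\) as an ordered sum of \(k\) elements of \(A\).
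Ruzsa found such a basis for \(k=2\). For every \(k\ge3\) we prove the
weak-type form of this estimate: there is a basis of order \(k\) with
\[
 \#\{n\le x:r_{kA}(n)>t\}=O_k(x/t^2)\qquad(x,t\ge1).
\]
All its moments of order \(p<2\) are \(O(x)\). Its second moment is
\(O(x\log\log x)\), against \(x(\log x)^2\) for the basis of Erd\H{o}s and
Tetali. We also show that the factor \(\log\log x\) is exact for our
construction.
\end{abstract}
\maketitle

\section{Introduction}

Write \(\Nzero=\{0,1,2,\ldots\}\). For a subset \(A\) of an abelian group and
an integer \(h\ge1\), put
\[
 r_{hA}(n)=\#\{(a_1,\ldots,a_h)\in A^h:a_1+\cdots+a_h=n\}.
\]
We call \(A\subseteq\Nzero\) a basis of order \(k\) if \(r_{kA}(n)\ge1\) for
all \(n\in\Nzero\). Erd\H{o}s and Tur\'an \cite{ET} asked how regular a
representation function can be, and conjectured that it is unbounded for
every basis of order two. Erd\H{o}s and Fuchs found two limits to
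regularity, one for partial sums and one for the mean square.

\begin{priorresult}[\cite{EF}]
If \(A\subseteq\Nzero\) is infinite and \(c>0\), then both of the estimates
\[
 \sum_{n\le x}r_{2A}(n)=cx+o\bigl(x^{1/4}(\log x)^{-1/2}\bigr),\qquad
 \sum_{n\le x}\bigl(r_{2A}(n)-c\bigr)^2=o(x)
\]
are false.
\end{priorresult}

For three or more summands, the problem of the partial sums was recently
settled by Guo and Yan (the construction) and by Yan (the lower bound).

\begin{priorresult}[\cite{GY,Yan}]
Let \(k\ge3\). There are an infinite set \(A\subseteq\Nzero\) and \(c>0\) with
\[
 \sum_{n\le x}r_{kA}(n)=cx+O\bigl(x^{(1-1/k)^2}\bigr).
\]
There are none for which \(O\) can be replaced by \(o\).
\end{priorresult}

This paper concerns the mean square. Here the difficulty is to keep
\(r_{kA}\) small while representing \emph{every} integer. A random set with
about \(x^{1/k}\) elements up to \(x\) has bounded mean square, but it misses
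a positive proportion of the integers. For two summands, Ruzsa overcame this
with what he called a just basis.

\begin{priorresult}[\cite{Ruzsa}]
There is a basis \(A\) of order two with
\(\sum_{n\le x}r_{2A}(n)^2=O(x)\).
\end{priorresult}

Erd\H{o}s \cite{Erdos} asked whether for every \(k\) there is a basis of
order \(k\) with
\begin{equation}\label{eq:question}
 \sum_{n\le x}r_{kA}(n)^2=O(x);
\end{equation}
see also \cite[Problem~1192]{Bloom}. For \(k\ge3\) there are two classical
constructions to compare with. The thin bases of Raikov \cite{Raikov} and
St\"ohr \cite{Stohr} satisfy \(\sum_{n\le x}r_{kA}(n)=O(x)\). They are unions
of sets with restricted digits, however, and for each \(p>1\) their \(p\)th
moment exceeds \(x\) by a power of \(x\). The other construction is
probabilistic.

\begin{priorresult}[\cite{ErdosTetali}]
For each \(k\ge2\), there is a set \(A\subseteq\Nzero\) such that
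\(r_{kA}(n)\asymp\log n\) for all large \(n\).
\end{priorresult}

For this set the sum in \eqref{eq:question} has order \(x(\log x)^2\). We
know of no earlier basis of any order \(k\ge3\) with
\(\sum_{n\le x}r_{kA}(n)^p=O(x)\) for even one \(p>1\). We obtain all
\(p<2\) at once, for every \(k\), and a weak-type estimate at \(p=2\).

\begin{theorem}\label{thm:main}
For each integer \(k\ge3\), there is a basis \(A\subseteq\Nzero\) of order
\(k\) such that
\begin{equation}\label{eq:weak}
 \#\{n\le x:r_{kA}(n)>t\}\ll_k\frac{x}{t^2}\qquad(x\ge1,\ t\ge1).
\end{equation}
For \(x\ge16\), this basis also satisfies
\begin{align}
 \sum_{n\le x}r_{kA}(n)^p&\ll_k\frac{x}{2-p}&&(1\le p<2),\label{eq:p}\\
 \sum_{n\le x}r_{kA}(n)^2&\ll_k x\log\log x,\label{eq:two}\\
 \sum_{n\le x}r_{hA}(n)^2&\ll_k x^{h/k}&&(1\le h<k).\label{eq:lower-order}
\end{align}
\end{theorem}

In terms of \(x\), the bounds \eqref{eq:p} and \eqref{eq:lower-order} are the
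smallest possible for a basis of order \(k\). The bound \eqref{eq:weak} is
what \eqref{eq:question} would give through Chebyshev's inequality. We do not
prove \eqref{eq:question} itself, so Erd\H{o}s's question remains open for
\(k\ge3\). Section~\ref{sec:second} shows that \eqref{eq:two} cannot be
improved for the sets constructed here.

Theorem~\ref{thm:main} comes from a result for cyclic groups.

\begin{theorem}\label{thm:cyclic}
Let \(k\ge3\). For every \(m\ge1\), there is a set \(X\subseteq\Z/m\Z\) such
that \(r_{kX}(n)\ge1\) for all \(n\in\Z/m\Z\), and
\[
 \begin{gathered}
 \#\{n:r_{kX}(n)>t\}\ll_k\frac{m}{t^2}\quad(t>0),\qquad
 \sum_n r_{kX}(n)^2\ll_k m\log\log(16m),\\
 \sum_n r_{hX}(n)^2\ll_k m^{h/k}\quad(1\le h<k).
 \end{gathered}
\]
\end{theorem}

For \(k=2\), Ruzsa \cite{Ruzsa} built bases of cyclic groups with bounded
representation function from parabolas over a finite field; see \cite{DSZ}
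for a recent bound. That argument rests on the solvability of a single
quadratic equation, and we know no analogue for more summands. We use linear
equations instead. Starting from a group of bounded size, we repeatedly
replace each point by a line over a new prime field, in a direction that
depends on the point. A Vandermonde determinant keeps every element
represented, and random shifts of the lines control the Fourier transform.
Each step roughly squares the order of the group. Because the primes are
distinct, the rank of the group stays equal to \(k\), and carries have to be
paid for only once.

The overall plan is Ruzsa's: solve the problem in a group of bounded rank,
pass to cyclic groups by correcting carries, and join the finite solutions by
an averaging argument. Arithmetic progressions with varying differences
already appear in the thin bases of Cassels \cite{Cassels}. The splitting used
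for \eqref{eq:weak} is the usual one in weak-type estimates.

From now on \(k\ge3\) is fixed, and all implied constants depend on \(k\)
alone. We write \(e(\theta)=e^{2\pi i\theta}\) and
\(E_h(S)=\sum_n r_{hS}(n)^2\) for a finite set \(S\).

\section{The construction in finite groups}\label{sec:construction}

It is convenient to allow repeated elements. Let \(G\) be a finite abelian
group, \(Y\) a finite set, and \(\varphi:Y\to G\) a map. Put
\[
 \begin{gathered}
 \rho_h(\varphi;g)=\#\{(y_1,\ldots,y_h)\in Y^h:
       \varphi(y_1)+\cdots+\varphi(y_h)=g\},\\
 E_h(\varphi)=\sum_{g\in G}\rho_h(\varphi;g)^2,\qquad
 \widehat\varphi(\chi)=\sum_{y\in Y}\chi(\varphi(y)),
 \end{gathered}
\]
where \(\chi\) is a character of \(G\). By Parseval's identity,
\begin{equation}\label{eq:parseval}
 E_h(\varphi)=\frac1{|G|}\sum_\chi|\widehat\varphi(\chi)|^{2h}.
\end{equation}

A \emph{system of size \(Q\)} is a map \(\varphi:Y\to G\), where \(|G|=Q^k\)
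and \(Y\) is a disjoint union of sets \(Y_1,\ldots,Y_k\) with \(Q\) elements
each, such that
\[
 \varphi(Y_1)+\cdots+\varphi(Y_k)=G.
\]
The next lemma enlarges a system. For \(\tau\in\F_q\), write
\(v(\tau)=(1,\tau,\ldots,\tau^{k-1})\in\F_q^k\).

\begin{lemma}\label{lem:step}
Let \(\varphi:Y\to G\) be a system of size \(Q\), and let \(q\) be a prime
with \(2k<q\le2Q\). There are maps \(\tau:Y\to\F_q\) and \(b:Y\to\F_q^k\)
such that
\begin{equation}\label{eq:extension}
 \varphi':Y\times\F_q\to G\times\F_q^k,\qquad
 \varphi'(y,u)=\bigl(\varphi(y),\,b(y)+u\,v(\tau(y))\bigr),
\end{equation}
is a system of size \(Qq\), with parts \(Y_i\times\F_q\), and
\begin{equation}\label{eq:energy-step}
 E_h(\varphi')\le q^{2h-k}E_h(\varphi)+O\bigl((Qq)^h\bigr)
 \qquad(1\le h\le k).
\end{equation}
Moreover, the function
\(\Delta(g,w)=\rho_k(\varphi';(g,w))-\rho_k(\varphi;g)\) satisfies
\begin{equation}\label{eq:increment}
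 \frac1{(Qq)^k}\sum_{g,w}|\Delta(g,w)|\ll\frac1q,\qquad
 \frac1{(Qq)^k}\sum_{g,w}\Delta(g,w)^2\ll1.
\end{equation}
\end{lemma}

\begin{proof}
Partition \(\F_q\) into sets \(T_1,\ldots,T_k\), each with at least
\(\lfloor q/k\rfloor\ge q/(2k)\) elements. Let \(\tau\) map \(Y_i\) into
\(T_i\), as evenly as possible. Since \(q\le2Q\),
\begin{equation}\label{eq:fibres}
 \#\{y\in Y:\tau(y)=\alpha\}\le\frac{2kQ}{q}+1\le(2k+2)\frac Qq
 \qquad(\alpha\in\F_q).
\end{equation}

We begin with two properties that hold for every \(b\). Call
\((y_1,\ldots,y_k)\in Y^k\) \emph{regular} if
\(\tau(y_1),\ldots,\tau(y_k)\) are distinct. For a regular tuple the vectors
\(v(\tau(y_\nu))\) have nonzero Vandermonde determinant, so
\begin{equation}\label{eq:linear-map}
 (u_1,\ldots,u_k)\longmapsto
 \sum_{\nu=1}^k\bigl(b(y_\nu)+u_\nu v(\tau(y_\nu))\bigr)
\end{equation}
is a bijection of \(\F_q^k\). All tuples in \(Y_1\times\cdots\times Y_k\) are
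regular, because the \(T_i\) are disjoint. Hence \(\varphi'\) is a system.

Next, let a tuple in \(Y^k\) have \(\sum_\nu\varphi(y_\nu)=g\). Its
contribution to \(\Delta(g,w)\) is the number of preimages of \(w\) under
\eqref{eq:linear-map}, minus one. For a regular tuple this is zero. For any
other tuple, the absolute values of these contributions sum over \(w\) to at
most \(2q^k\). By \eqref{eq:fibres}, the number of tuples that are not
regular is at most
\[
 \binom k2(kQ)^{k-1}(2k+2)\frac Qq\ll\frac{Q^k}{q}.
\]
This proves the first estimate in \eqref{eq:increment}.

Now let the vectors \(b(y)\) be independent and uniformly distributed in
\(\F_q^k\). The characters of \(G\times\F_q^k\) are
\((g,w)\mapsto\eta(g)e(\xi\cdot w/q)\), where \(\eta\) is a character of
\(G\) and \(\xi\in\F_q^k\). Summing first over \(u\) gives
\begin{equation}\label{eq:fourier}
 \widehat{\varphi'}(\eta,\xi)
 =q\sum_{y\in Y(\xi)}\eta(\varphi(y))\,e\bigl(\xi\cdot b(y)/q\bigr),
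 \qquad Y(\xi)=\{y:\xi\cdot v(\tau(y))=0\}.
\end{equation}
In particular \(\widehat{\varphi'}(\eta,0)=q\,\widehat\varphi(\eta)\).

Let \(\xi\ne0\). Then \(\xi\cdot v(\alpha)\) is a nonzero polynomial in
\(\alpha\) of degree less than \(k\), so \eqref{eq:fibres} gives
\(|Y(\xi)|\ll Q/q\). The terms of the sum in \eqref{eq:fourier} are
independent, with mean zero and modulus one. When we expand the \(2h\)th
absolute moment of that sum, a product has mean zero unless each of its
indices occurs at least twice. The products that remain involve at most \(h\)
distinct indices, so there are at most \(h^{2h}|Y(\xi)|^h\) of them. Thus
\[
 \E|\widehat{\varphi'}(\eta,\xi)|^{2h}\ll q^{2h}(Q/q)^h=(Qq)^h
 \qquad(\xi\ne0,\ 1\le h\le k).
\]
Put
\[
 S_h=\frac1{(Qq)^k}\sum_\eta\sum_{\xi\ne0}
        |\widehat{\varphi'}(\eta,\xi)|^{2h}.
\]
The nonnegative random variable \(\sum_{h=1}^kS_h/(Qq)^h\) has expectation
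\(O(1)\). We may therefore fix \(b\) so that \(S_h\ll(Qq)^h\) for all
\(1\le h\le k\).

Separating the terms with \(\xi=0\) in \eqref{eq:parseval}, we find
\begin{equation}\label{eq:energy-identity}
 E_h(\varphi')=q^{2h-k}E_h(\varphi)+S_h,
\end{equation}
which gives \eqref{eq:energy-step}. Finally, the function
\((g,w)\mapsto\rho_k(\varphi;g)\) has Fourier transform
\(q^k\widehat\varphi(\eta)^k=\widehat{\varphi'}(\eta,0)^k\) at \((\eta,0)\),
and zero at all other characters. So the Fourier transform of \(\Delta\)
vanishes for \(\xi=0\) and equals \(\widehat{\varphi'}(\eta,\xi)^k\) for
\(\xi\ne0\). Hence \(\sum\Delta^2=S_k\ll(Qq)^k\), which is the second
estimate in \eqref{eq:increment}.
\end{proof}

By \eqref{eq:increment}, one step changes the representation function by an
amount that is bounded in mean square and very small in mean. The first fact
gives the bound for the second moment, and the two together give the
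weak-type bound.

\begin{proposition}\label{prop:tower}
For every real \(Z\ge4k\), there are an integer \(Q\in[Z,2Z]\) and a system
\(\varphi:Y\to(\Z/Q\Z)^k\) of size \(Q\) such that
\begin{gather}
 E_h(\varphi)\ll Q^h\quad(1\le h<k),\qquad
 E_k(\varphi)\ll Q^k\log\log Q,\label{eq:tower-energy}\\
 \#\{g:\rho_k(\varphi;g)>t\}\ll Q^k/t^2\qquad(t>0).\label{eq:tower-tail}
\end{gather}
\end{proposition}

\begin{proof}
Choose the integer \(J\ge0\) for which \(Z_0=Z^{2^{-J}}\) lies in
\([4k,16k^2)\), and put \(Z_j=Z_0^{2^j}\). Then \(Z_J=Z\) and
\begin{equation}\label{eq:depth}
 J=\frac{\log\log Z}{\log2}+O(1).
\end{equation}
Let \(Q_0\) be a power of two in \([Z_0,2Z_0]\). Suppose that
\(Q_{j-1}\in[Z_{j-1},2Z_{j-1}]\) has been defined, where \(1\le j\le J\).
By Bertrand's postulate there is a prime \(q_j\) with
\(Z_j/Q_{j-1}<q_j\le2Z_j/Q_{j-1}\). Put \(Q_j=Q_{j-1}q_j\). Then
\begin{equation}\label{eq:primes}
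 Z_j\le Q_j\le2Z_j,\qquad
 2k\le\tfrac12Z_{j-1}<q_j\le2Z_{j-1}\le2Q_{j-1}.
\end{equation}
For \(j<J\) we also have \(q_{j+1}>Z_{j-1}^2/2\ge4Z_{j-1}\ge2q_j\). In
particular the \(q_j\) are distinct odd primes.

Let \(G_0=(\Z/Q_0\Z)^k\). Define a system \(\varphi_0\) of size \(Q_0\) by
mapping the \(i\)th part bijectively onto the \(i\)th coordinate axis of
\(G_0\). By \eqref{eq:primes} we can apply Lemma~\ref{lem:step} with
\(q=q_1,\ldots,q_J\) in turn. This gives systems \(\varphi_j\) of size
\(Q_j\) in the groups \(G_j=G_{j-1}\times\F_{q_j}^k\). The Chinese remainder
theorem identifies \(G_j\) with \((\Z/Q_j\Z)^k\). We take \(Q=Q_J\) and
\(\varphi=\varphi_J\).

Dividing \eqref{eq:energy-step} by \(Q_j^h\) gives
\[
 \frac{E_h(\varphi_j)}{Q_j^h}
 \le q_j^{h-k}\,\frac{E_h(\varphi_{j-1})}{Q_{j-1}^h}+O(1).
\]
The initial values are \(O(1)\), since \(Q_0\ll1\). For \(h<k\) we have
\(q_j^{h-k}\le1/2\), so the ratios stay bounded. For \(h=k\), the last ratio
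is \(O(J+1)\). With \eqref{eq:depth}, this proves \eqref{eq:tower-energy}.

To prove \eqref{eq:tower-tail}, let \(f_j\) be the function on \(G_J\)
obtained by composing \(\rho_k(\varphi_j;\cdot)\) with the projection
\(G_J\to G_j\). Give \(G_J\) the uniform probability measure, with norms
\(\|\cdot\|_1\) and \(\|\cdot\|_2\). The fibres of the projection have equal
sizes, so \eqref{eq:increment} gives
\begin{equation}\label{eq:differences}
 \|f_j-f_{j-1}\|_1\ll1/q_j,\qquad\|f_j-f_{j-1}\|_2\ll1.
\end{equation}
We also have the trivial bound \(0\le f_j\le(kQ_j)^k\).

If \((kQ_0)^k>t/3\), then \(t\ll1\) and \eqref{eq:tower-tail} is trivial.
Otherwise let \(s\le J\) be the largest index with \((kQ_s)^k\le t/3\). If
\(s=J\), the set in \eqref{eq:tower-tail} is empty. So suppose that \(s<J\).
Then \(t<3(kQ_{s+1})^k\ll Z_{s+1}^k\), and \eqref{eq:primes} gives
\begin{equation}\label{eq:late}
 q_j>\tfrac12Z_{j-1}\ge\tfrac12Z_{s+1}^{2^k}\gg t\qquad(s+k+2\le j\le J).
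\end{equation}
Put \(s'=\min(J,s+k+1)\) and write
\[
 f_J=f_s+(f_{s'}-f_s)+(f_J-f_{s'}).
\]
The first term is at most \(t/3\) everywhere. The second is a sum of at most
\(k+1\) differences, so \(\|f_{s'}-f_s\|_2\ll1\). For the third,
\eqref{eq:differences}, \eqref{eq:late} and \(q_{j+1}\ge2q_j\) give
\[
 \|f_J-f_{s'}\|_1\ll\sum_{s'<j\le J}\frac1{q_j}\ll\frac1t.
\]
Wherever \(f_J>t\), the second or the third term exceeds \(t/3\). By the
inequalities of Chebyshev and Markov, this happens on a set of measure at
most
\[
 \frac9{t^2}\|f_{s'}-f_s\|_2^2+\frac3t\|f_J-f_{s'}\|_1\ll\frac1{t^2}.\qedhere
\]
\end{proof}

The group in Proposition~\ref{prop:tower} has rank \(k\), however many steps
were taken. We can therefore move to a cyclic group at the cost of a constant
factor.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For \(m<(4k)^k\), take \(X=\Z/m\Z\). Otherwise apply
Proposition~\ref{prop:tower} with \(Z=m^{1/k}\), so that
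\(m\le Q^k\le2^km\). Write elements of \(G=(\Z/Q\Z)^k\) as
\(g=(g_1,\ldots,g_k)\) with integers \(0\le g_i<Q\), and put
\[
 \psi(g)=\sum_{i=1}^kg_iQ^{i-1},\qquad
 \Gamma=\Bigl\{-\sum_{i=1}^kc_iQ^i:c_i\in\{0,\ldots,k-1\}\Bigr\}.
\]
The map \(\psi\) is a bijection from \(G\) to \(\{0,\ldots,Q^k-1\}\). If
\(g=g^{(1)}+\cdots+g^{(h)}\) in \(G\), then adding coordinates as integers
shows that
\begin{equation}\label{eq:carries}
 \sum_{\nu=1}^h\psi(g^{(\nu)})=\psi(g)+\sum_{i=1}^kc_iQ^i
 \qquad\text{with integers }0\le c_i<h.
\end{equation}
Define
\[
 X=\{\psi(\varphi(y))+\gamma\bmod m:y\in Y,\ \gamma\in\Gamma\}.
\]

Every residue modulo \(m\) has the form \(\psi(g)\). Since \(\varphi\) is a
system, \(g=\varphi(y_1)+\cdots+\varphi(y_k)\) for some \(y_\nu\in Y\). By
\eqref{eq:carries}, \(\psi(g)=\gamma+\sum_\nu\psi(\varphi(y_\nu))\) with
\(\gamma\in\Gamma\). As \(0\in\Gamma\), this proves that \(r_{kX}\ge1\)
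everywhere.

For \(g\in G\) and \(n\in\Z/m\Z\), write \(g\sim n\) if
\[
 n\equiv\psi(g)+\sum_{i=1}^kc_iQ^i\pmod m
 \qquad\text{for some integers }|c_i|\le k^2.
\]
Each \(g\) is related to at most \((2k^2+1)^k\) residues. Each residue is
related to at most \(2^k(2k^2+1)^k\) elements \(g\), because \(Q^k\le2^km\).
Let \(h\le k\). If \(n\equiv\sum_{\nu=1}^h(\psi(\varphi(y_\nu))+\gamma_\nu)\)
with \(\gamma_\nu\in\Gamma\), then \eqref{eq:carries} gives
\(\sum_\nu\varphi(y_\nu)\sim n\). Consequently
\begin{equation}\label{eq:comparison}
 r_{hX}(n)\le|\Gamma|^h\sum_{g\sim n}\rho_h(\varphi;g),
\end{equation}
where \(|\Gamma|\le k^k\).

The Cauchy--Schwarz inequality now gives \(E_h(X)\ll E_h(\varphi)\). Also, if
\(r_{kX}(n)>t\), then \eqref{eq:comparison} shows that
\(\rho_k(\varphi;g)\gg t\) for some \(g\sim n\). The three estimates in the
theorem thus follow from \eqref{eq:tower-energy} and \eqref{eq:tower-tail}.
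\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We place one finite solution at each dyadic scale. The tail bound in
Theorem~\ref{thm:cyclic} controls sums whose terms all come from one scale.
The other sums will be made small in mean square by dilating each solution.

For each \(\ell\ge1\), choose a prime \(P_\ell\) with
\(2^\ell<P_\ell<2^{\ell+1}\). Thus \(P_1=3\) and
\(P_\ell<P_{\ell+1}<4P_\ell\). Let \(X_\ell\subseteq\Z/P_\ell\Z\) be the set
from Theorem~\ref{thm:cyclic}. For nonzero residues \(\lambda_\ell\) modulo
\(P_\ell\), to be fixed below, put
\[
 \begin{gathered}
 A_0=\{0,1,\ldots,6k\},\qquad
 A_\ell=\{a\in\Z\cap[P_\ell,10P_\ell):a\bmod P_\ell\in\lambda_\ell X_\ell\},\\
 B_\ell=A_0\cup\cdots\cup A_{\ell-1},\qquad A=\bigcup_{\ell\ge0}A_\ell.
 \end{gathered}
\]
Each class in \(\lambda_\ell X_\ell\) has exactly nine representatives in
\(A_\ell\).

We first check that \(A\) is a basis, whatever the dilations. Let
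\(2kP_\ell\le n\le9kP_\ell\). Every residue is a sum of \(k\) elements of
\(\lambda_\ell X_\ell\), so there are
\(a_1,\ldots,a_k\in A_\ell\cap[P_\ell,2P_\ell)\) with
\[
 n=a_1+\cdots+a_k+jP_\ell,\qquad j\in\Z,\quad0\le j\le8k.
\]
Write \(j=j_1+\cdots+j_k\) with \(0\le j_\nu\le8\). The numbers
\(a_\nu+j_\nu P_\ell\) lie in \(A_\ell\) and have sum \(n\). The intervals
\([2kP_\ell,9kP_\ell]\) cover \([6k,\infty)\), and \(A_0\) represents the
smaller integers.

Next we bound the energies of order \(h<k\), again for any dilations.
Theorem~\ref{thm:cyclic} gives
\(E_h(A_j)\le9^{2h}E_h(X_j)\ll P_j^{h/k}\) for \(j\ge1\). For a finite set
\(S\) of integers, \(E_h(S)^{1/(2h)}\) is the \(L^{2h}[0,1]\) norm of
\(\sum_{a\in S}e(a\theta)\). Counting elements of \(B_\ell\) with
multiplicity can only increase the energy, so Minkowski's inequality yields
\[
 E_h(B_\ell)^{1/(2h)}\le\sum_{j<\ell}E_h(A_j)^{1/(2h)}
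 \ll1+\sum_{1\le j<\ell}P_j^{1/(2k)}\ll P_\ell^{1/(2k)}.
\]
That is,
\begin{equation}\label{eq:earlier}
 E_h(B_\ell)\ll P_\ell^{h/k}\qquad(1\le h<k).
\end{equation}
The case \(h=1\) says that \(|B_\ell|\ll P_\ell^{1/k}\), and likewise
\(|X_\ell|\ll P_\ell^{1/k}\). If \(\ell\) is the least index with
\(P_\ell>x\), then \(A\cap[0,x]\subseteq B_\ell\) and \(P_\ell\ll x\). So
\eqref{eq:earlier} proves \eqref{eq:lower-order}.

We now choose the dilations in increasing order of \(\ell\). For
\(1\le h<k\), let \(M_{\ell,h}(n)\) be the number of solutions of
\[
 n=a_1+\cdots+a_h+b_1+\cdots+b_{k-h},\qquad
 a_\nu\in A_\ell,\quad b_\nu\in B_\ell.
\]
We claim that, once \(\lambda_1,\ldots,\lambda_{\ell-1}\) are fixed, there is
a choice of \(\lambda_\ell\) with
\begin{equation}\label{eq:mixed}
 \sum_nM_{\ell,h}(n)^2\ll P_\ell\qquad(1\le h<k).
\end{equation}
The sum on the left counts the solutions of
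\begin{equation}\label{eq:mixed-equation}
 \sum_{\nu=1}^h(a_\nu-a_\nu')=\sum_{\nu=1}^{k-h}(b_\nu'-b_\nu),
 \qquad a_\nu,a_\nu'\in A_\ell,\quad b_\nu,b_\nu'\in B_\ell.
\end{equation}
Write \(a_\nu\equiv\lambda_\ell x_\nu\) and
\(a_\nu'\equiv\lambda_\ell x_\nu'\) with \(x_\nu,x_\nu'\in X_\ell\), and put
\(D=\sum_\nu(x_\nu-x_\nu')\in\Z/P_\ell\Z\).

There are \(E_h(X_\ell)\) choices of the \(x_\nu,x_\nu'\) with \(D=0\), each
with \(9^{2h}\) choices of the \(a_\nu,a_\nu'\). By the Cauchy--Schwarz
inequality, the right side of \eqref{eq:mixed-equation} takes any given value
at most \(E_{k-h}(B_\ell)\) times. By \eqref{eq:earlier}, the number of
solutions with \(D=0\) is therefore at most
\[
 9^{2h}E_h(X_\ell)E_{k-h}(B_\ell)\ll P_\ell^{h/k}P_\ell^{(k-h)/k}=P_\ell
\]
for every \(\lambda_\ell\).

Suppose that \(D\ne0\), and fix the \(x_\nu,x_\nu',b_\nu,b_\nu'\). Since
\(P_\ell\) is prime, the congruence
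\(\lambda_\ell D\equiv\sum_\nu(b_\nu'-b_\nu)\) holds for at most one
\(\lambda_\ell\). The number of solutions with \(D\ne0\), averaged over the
\(P_\ell-1\) values of \(\lambda_\ell\), is thus at most
\[
 \frac{9^{2h}|X_\ell|^{2h}|B_\ell|^{2(k-h)}}{P_\ell-1}\ll P_\ell.
\]
Sum these averages over \(h\), and take a value of \(\lambda_\ell\) for which
the total does not exceed its average. This proves \eqref{eq:mixed}.

It remains to add up the scales. Given a tuple in \(A^k\), let \(\ell\) be
the least index such that all its entries lie in \(B_{\ell+1}\). If
\(\ell\ge1\), then some number \(h\ge1\) of the entries lie in
\(A_\ell\setminus B_\ell\), and the others lie in \(B_\ell\). Hence
\begin{equation}\label{eq:split}
 \begin{gathered}
 r_{kA}(n)\le F(n)+M(n),\\
 F(n)=\sum_{\ell\ge1}r_{kA_\ell}(n),\qquad
 M(n)=r_{kA_0}(n)+\sum_{\ell\ge1}\sum_{h=1}^{k-1}\binom khM_{\ell,h}(n).
 \end{gathered}
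\end{equation}
For \(n\le x\), only indices with \(P_\ell\le x\) contribute. By
\eqref{eq:mixed} and the triangle inequality,
\begin{equation}\label{eq:M}
 \Bigl(\sum_{n\le x}M(n)^2\Bigr)^{1/2}
 \ll1+\sum_{P_\ell\le x}P_\ell^{1/2}\ll x^{1/2}.
\end{equation}

The function \(r_{kA_\ell}\) is supported on \([kP_\ell,10kP_\ell)\). This
interval meets each class modulo \(P_\ell\) in \(9k\) integers, and each
integer lies in at most five such intervals. Furthermore,
\[
 r_{kA_\ell}(n)\le9^k\,r_{kX_\ell}(\lambda_\ell^{-1}n\bmod P_\ell).
\]
If \(F(n)>t/2\), then \(r_{kA_\ell}(n)>t/10\) for some \(\ell\). So
Theorem~\ref{thm:cyclic} gives
\[
 \#\{n\le x:F(n)>t/2\}\ll\sum_{P_\ell\le x}\frac{P_\ell}{t^2}\ll\frac x{t^2}.
\]
By \eqref{eq:M} and Chebyshev's inequality, the same bound holds with \(M\)
in place of \(F\). With \eqref{eq:split}, this proves \eqref{eq:weak}.

Similarly, for \(x\ge16\),
\[
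 \sum_{n\le x}F(n)^2\le5\sum_{P_\ell\le x}E_k(A_\ell)
 \ll\sum_{P_\ell\le x}P_\ell\log\log(16P_\ell)\ll x\log\log x,
\]
and \eqref{eq:two} follows from \eqref{eq:split} and \eqref{eq:M}. Finally,
for \(1\le p<2\), the bound \eqref{eq:weak} gives
\[
 \begin{aligned}
 \sum_{n\le x}r_{kA}(n)^p
 &=p\int_0^\infty t^{p-1}\,\#\{n\le x:r_{kA}(n)>t\}\,dt\\
 &\ll x+x\int_1^\infty t^{p-3}\,dt\ll\frac x{2-p},
 \end{aligned}
\]
which is \eqref{eq:p}.
\qed

\section{The second moment of the construction}\label{sec:second}

In the proof of Proposition~\ref{prop:tower}, each step added \(O(1)\) to the
mean square. Each step must also add at least a positive constant, however
the directions and shifts are chosen.

\begin{proposition}\label{prop:lower}
Let \(A\) be obtained as in Sections~\ref{sec:construction}
and~\ref{sec:proof}, with any maps \(\tau,b\) in \eqref{eq:extension} and any
dilations \(\lambda_\ell\). Then, for all large \(x\),
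\[
 \sum_{n\le x}r_{kA}(n)^2\gg x\log\log x.
\]
\end{proposition}

\begin{proof}
Choose \(\ell\) with \(2kP_\ell\le x<8kP_\ell\), and use the notation of
Section~\ref{sec:construction} for \(m=P_\ell\). Let \(\omega_j\) be the
restriction of \(\varphi_j\) to the first part of its domain, which has
\(Q_j\) elements. The map \(\omega_0\) is injective. Since \(v(\tau)\ne0\),
it follows from \eqref{eq:extension} that every \(\omega_j\) is injective.
Thus \eqref{eq:parseval} gives
\(\sum_\chi|\widehat{\omega_j}(\chi)|^2=Q_j^{k+1}\).

Let \(1\le j\le J\). As in \eqref{eq:fourier}, we have
\(\widehat{\omega_j}(\eta,0)=q_j\widehat{\omega_{j-1}}(\eta)\). Therefore
\[
 \sum_\eta\sum_{\xi\ne0}|\widehat{\omega_j}(\eta,\xi)|^2
 =Q_j^{k+1}-q_j^2Q_{j-1}^{k+1}
 =Q_j^{k+1}(1-q_j^{1-k})\ge\tfrac12Q_j^{k+1}.
\]
This sum has fewer than \(Q_j^k\) terms, so H\"older's inequality gives
\[
 \sum_\eta\sum_{\xi\ne0}|\widehat{\omega_j}(\eta,\xi)|^{2k}
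 \ge\frac{(Q_j^{k+1}/2)^k}{Q_j^{k(k-1)}}=2^{-k}Q_j^{2k}.
\]
Separating the terms with \(\xi=0\), as in \eqref{eq:energy-identity}, we
obtain
\[
 \frac{E_k(\omega_j)}{Q_j^k}\ge\frac{E_k(\omega_{j-1})}{Q_{j-1}^k}+2^{-k}.
\]
Let \(W\) be the image of \(\omega_J\). By \eqref{eq:depth},
\begin{equation}\label{eq:W}
 E_k(W)\ge2^{-k}JQ_J^k\gg x\log\log x.
\end{equation}

For \(w\in W\), let \(a(w)\) be the integer in \([P_\ell,2P_\ell)\) that is
congruent to \(\lambda_\ell\psi(w)\). Then \(a(w)\in A\), and each integer
occurs as \(a(w)\) at most \(2^k\) times. Fix \(g\), and consider the tuples
\((w_1,\ldots,w_k)\in W^k\) with sum \(g\). For each of them,
\(\sum_\nu a(w_\nu)\) lies in \([kP_\ell,2kP_\ell)\), and by
\eqref{eq:carries} it belongs to one of \(O(1)\) classes modulo \(P_\ell\)
that depend only on \(g\). So this integer sum takes \(O(1)\) values.

By the Cauchy--Schwarz inequality, there are \(\gg r_{kW}(g)^2\) pairs of
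such tuples with the same integer sum. Summing over \(g\), we obtain
\(\gg E_k(W)\) pairs of tuples from \(A^k\) with equal sums, all below
\(2kP_\ell\le x\). The result now follows from \eqref{eq:W}.
\end{proof}

The lower bound \eqref{eq:W} comes from the chain of quotients
\(G_0,\ldots,G_J\), in each of which \(W\) has only \(|G_j|^{1/k}\) images.
To prove \eqref{eq:question} in this way, one would need to reach the whole
group in a bounded number of steps, as Ruzsa's parabolas do in one step when
\(k=2\).

\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s problems},
\url{https://www.erdosproblems.com}.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{\"Uber Basen der nat\"urlichen Zahlenreihe},
Abh. Math. Sem. Univ. Hamburg \textbf{21} (1957), 247--257.

\bibitem{DSZ}
Y. Ding, Y.-C. Sun and L. Zhao,
\emph{An improved upper bound on the Ruzsa number}, arXiv:2607.06167.

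\bibitem{Erdos}
P. Erd\H{o}s, \emph{A survey of problems in combinatorial number theory},
Ann. Discrete Math. \textbf{6} (1980), 89--115.

\bibitem{EF}
P. Erd\H{o}s and W.~H.~J. Fuchs,
\emph{On a problem of additive number theory},
J. London Math. Soc. \textbf{31} (1956), 67--73.

\bibitem{ErdosTetali}
P. Erd\H{o}s and P. Tetali,
\emph{Representations of integers as the sum of \(k\) terms},
Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{ET}
P. Erd\H{o}s and P. Tur\'an, \emph{On a problem of Sidon in additive number
theory, and on some related problems},
J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{GY}
A. Guo and X. Yan,
\emph{The inverse Erd\H{o}s--Fuchs problem for \(k\)-fold sums},
arXiv:2611.28733.

\bibitem{Raikov}
D. Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe},
Mat. Sbornik N.S. \textbf{2} (1937), 595--597.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{A just basis},
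Monatsh. Math. \textbf{109} (1990), 145--151.

\bibitem{Stohr}
A. St\"ohr, \emph{Eine Basis \(h\)-ter Ordnung f\"ur die Menge aller
nat\"urlichen Zahlen}, Math. Z. \textbf{42} (1937), 739--743.

\bibitem{Yan}
X.-H. Yan, \emph{The optimal exponent in the Erd\H{o}s--Fuchs theorem for
\(k\)-fold sums}, arXiv:2611.30890.

\end{thebibliography}
\end{document}
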